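\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,textwidth=170mm,lines=46]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{\underline r}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Step}[2]{\par\smallskip\noindent\textbf{Step #1:} \textsl{#2}\par\smallskip\noindent}

\begin{document}

\title{Normalized solutions at and near the critical mass\\
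for Schr\"odinger equations with $L^2$-critical nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $N\geq2$ we consider the problem
\[
 -\Delta u+\mu u=g(u)\quad\text{in }\R^N,\qquad \frac12\int_{\R^N}u^2\,dx=m,
\]
where $g(s)=s^p+h(s)$ is continuous, $p=1+\frac4N$, and $h(s)=o(s^p)$ at $0$ and at $\infty$.
Cingolani, Gallo, Ikoma and Tanaka found a positive solution at the soliton mass $m=m_1$,
assuming $h(s)=o(s)$ at $\infty$ and a Liouville property for $-\Delta u=g(u)$.
We weaken both hypotheses. The first is replaced by the condition that the least energy level
minus $m_1\mu$ is not strictly monotone in $\mu$. The second is needed only for
solutions of mass at most $m_1$. For every $N\geq5$, an explicit example shows that the second
hypothesis cannot be dropped.

If $\int_0^sh=o(s^2)$ at $\infty$, we also find solutions for all $m$ near $m_1$, except in
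a degenerate case. For $N=2$ this case is exactly $g(s)=s^3$, which proves a conjecture of the
same authors in the plane.
\end{abstract}

\noindent\textbf{MSC2020:} 35A01, 35B33, 35B38, 35J20, 35J91, 35Q55.

\noindent\textbf{Key words:} nonlinear Schr\"odinger equations, normalized solutions,
$L^2$-critical exponent, zero mass problem, rigidity.

\tableofcontents

\section{Introduction}

\subsection{Motivations and known results}

Given $N\geq2$, $m>0$ and a continuous function $g$, we look for pairs
$(\mu,u)\in\R\times H^1(\R^N)$ such that
\begin{equation}\label{main}
 -\Delta u+\mu u=g(u)\quad\text{in }\R^N,\qquad \M(u):=\frac12\int_{\R^N}u^2\,dx=m.
\end{equation}
Such pairs describe standing waves of prescribed mass. Let $p=1+\frac4N$, let $\omega$ be the
positive radial $H^1$ solution of $-\Delta\omega+\omega=\omega^p$, and put
\[
 \omega_\mu=\mu^{N/4}\omega(\mu^{1/2}\,\cdot),\qquad m_1=\M(\omega)=\M(\omega_\mu).
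\]
For $g(s)=s^p$, problem \eqref{main} has a positive solution only if $m=m_1$.

Suppose that $g(s)/s^p$ has positive limits $a_0$ at $0$ and $a_\infty$ at $\infty$.
For $a_0\ne a_\infty$, Schino \cite{Sc} and Jeanjean, Zhang and Zhong \cite{JZZ} solve
\eqref{main}, under further assumptions, for $m$ strictly between $a_0^{-N/2}m_1$ and
$a_\infty^{-N/2}m_1$. This interval is empty when $a_0=a_\infty=1$. That case was treated by
Cingolani, Gallo, Ikoma and Tanaka \cite{CGIT}. Write
\[
 g(s)=s^p+h(s),\qquad G(s)=\int_0^sg(t)\,dt,\qquad H(s)=\int_0^sh(t)\,dt,
\]
and consider the following conditions:
\begin{itemize}
\item[(g0)] $g\in C([0,\infty),\R)$;
\item[(g1)] $h(s)=o(s^p)$ as $s\to0$ and $h(s)=o(s)$ as $s\to\infty$;
\item[(g2)] $u=0$ is the only non-negative radial solution of $-\Delta u=g(u)$ with
$u\in L^{p+1}(\R^N)$ and $\nabla u\in L^2(\R^N)$.
\end{itemize}

\begin{TheoremA}[{\cite[Theorem 1.1]{CGIT}}]
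Under {\rm (g0)--(g2)}, problem \eqref{main} with $m=m_1$ has a positive radial solution with $\mu>0$.
\end{TheoremA}

It is also shown in \cite{CGIT} that (g2) is automatic for $N\le4$, and that for $N\ge5$ it follows from
$g(s)s\le2^*G(s)$, where $2^*=\frac{2N}{N-2}$. The proof of Theorem A uses two minimax values
$\underline b\le0\le\overline b$, and the authors conjecture that $\underline b=\overline b=0$ only for
the pure power. The sequel \cite{CGIT2} restates the conjecture and extends existence to small
perturbations of certain nonlinearities satisfying (g2). Cingolani, Gallo and Tanaka \cite{CGT}
obtain solutions from local extrema of the least energy level minus $m\mu$. For local maxima they
assume a Palais--Smale type condition, and in the present setting (g1) and (g2) are what \cite{CGIT}
uses to verify conditions of this type.

We address three questions. How much of (g1) is needed? Can (g2) be omitted when $N\geq5$?
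Are masses close to $m_1$ attained as well?

\subsection{Main results}

Let $E=H^1_r(\R^N)$ be the space of radial $H^1$ functions, and set
\[
 \I(u)=\frac12\norm{\nabla u}_2^2-\int_{\R^N}G(u)\,dx,\qquad \Psi_\mu=\I+\mu\M,\qquad
 \cS=\{u\in E\mid\M(u)=m_1\},
\]
with $g(s)=0$ for $s<0$. For $\mu\geq0$, let $\Sigma_\mu$ be the set of positive $u\in E$ that solve
$-\Delta u+\mu u=g(u)$. A \emph{positive solution} of \eqref{main} will mean a pair $(\mu,u)$ with
$\mu>0$, $u\in\Sigma_\mu$ and $\M(u)=m$. We replace (g1) and (g2) by
\begin{itemize}
\item[(G1)] $h(s)=o(s^p)$ as $s\to0$ and as $s\to\infty$;
\item[(G2)] $\M(u)>m_1$ for every $u\in\Sigma_0$.
\end{itemize}
For $\mu>0$ we put
\[
 a(\mu)=\min_{\Sigma_\mu}\Psi_\mu,\qquad b(\mu)=a(\mu)-m_1\mu .
\]
The shape of $b$ can be controlled through the following conditions:
\begin{itemize}
\item[(H$_+$)] $H\geq0$ near $0$, or $\liminf_{s\to\infty}H(s)/s^2\geq0$;
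\item[(H$_-$)] $H\leq0$ near $0$, or $\limsup_{s\to\infty}H(s)/s^2\leq0$;
\item[(H$_0$)] $H(s)=o(s^2)$ as $s\to\infty$.
\end{itemize}

\begin{Theorem}[Existence]\label{T:ex}
Let $N\geq2$ and assume {\rm (g0), (G1), (G2)}. If $b$ is not strictly monotone on $(0,\infty)$, then
\eqref{main} with $m=m_1$ has a positive solution. The assumption on $b$ is satisfied if both
{\rm (H$_+$)} and {\rm (H$_-$)} hold, and in particular if {\rm (H$_0$)} holds.
\end{Theorem}

\begin{Proposition}\label{P:G2}
Under {\rm (g0)} and {\rm (G1)}, each of the following implies {\rm (G2)}:
\begin{itemize}
\item[\rm(i)] $N\in\{2,3,4\}$;
\item[\rm(ii)] condition {\rm (g2)};
\item[\rm(iii)] $N\geq5$ and, for some $\theta\in(2,2^*]$,
$\ h(s)s-\theta H(s)\le\frac{\theta-2}{N+2}s^{p+1}$ for all $s\geq0$.
\end{itemize}
\end{Proposition}

\begin{Remark}
(i) Condition (g1) implies (G1) and (H$_0$), so Theorem \ref{T:ex} contains Theorem A.

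(ii) Conditions (H$_\pm$) hold whenever $h$ has one sign near $0$ and the opposite sign near $\infty$.
Thus $h(s)=\pm s^q$ for large $s$ is allowed for every $q<p$. Condition (H$_0$) allows
$h(s)=s^q\cos(s^{q+1})$ for large $s$, with $1\le q<p$. Some condition on $b$ is needed, because
there is no positive solution of mass $m_1$ when $H(s)/s^2$ is strictly decreasing \cite[Section 9]{CGIT}.

(iii) Suppose $h(s)/s\to\alpha>0$ at $\infty$ and $H(s)\le\alpha s^2/2$ for all $s$. It is shown in
\cite{CGIT2} that $\I$ has no minimizer on $\cS$, and the existence of other solutions is left open there.
Theorem \ref{T:ex} provides one if $H\le0$ near $0$ and (G2) holds.

(iv) For $\theta=2^*$, condition (iii) of Proposition \ref{P:G2} is the condition $g(s)s\le 2^*G(s)$ of \cite{CGIT}.
\end{Remark}

To reach masses other than $m_1$, we must exclude the following degenerate situation, which occurs for the pure power:
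\begin{itemize}
\item[(D)] $\I\geq0$ on $\cS$, and for every $\xi>0$ problem \eqref{main} with $m=m_1$ has a positive
solution with $u(0)=\xi$ and $\I(u)=0$.
\end{itemize}

\begin{Theorem}[Masses near $m_1$]\label{T:near}
Let $N\geq2$ and assume {\rm (g0), (G1), (G2), (H$_0$)}. If {\rm (D)} fails, then there is $\delta>0$ such
that \eqref{main} has a positive solution for every $m\in(m_1-\delta,m_1+\delta)$.
\end{Theorem}

We call $H$ \emph{non-oscillating} if each $s\geq0$ has a right neighborhood on which $H\geq0$ or $H\le0$.

\begin{Theorem}[Rigidity]\label{T:rig}
Assume {\rm (g0), (G1)}, and suppose that $N=2$, or that $N\geq3$ and $H$ is non-oscillating.
\begin{itemize}
\item[\rm(i)] If {\rm (D)} holds, then $g(s)=s^p$ for all $s\ge0$.
\item[\rm(ii)] If {\rm (g1)} holds and the minimax values of \cite{CGIT} satisfy
$\underline b=\overline b=0$, then $g(s)=s^p$ for all $s\ge0$.
\end{itemize}
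\end{Theorem}

This proves the conjecture of \cite{CGIT} for $N=2$. We do not settle it for $N\geq3$ and oscillating $H$.
Combining the last three statements gives the following.

\begin{Corollary}
Let $N=2$ and assume {\rm (g0), (G1), (H$_0$)}. Unless $g(s)\equiv s^3$, problem \eqref{main} has a positive
solution for all $m$ in an open interval containing $m_1$. The same holds for $N=3,4$ if $H\not\equiv0$ is
non-oscillating.
\end{Corollary}

Finally, Theorem A is false without a condition on the zero mass equation, in every dimension $N\geq5$.

\begin{Theorem}[Nonexistence]\label{T:non}
Let $N\geq5$. There is $\tau_0>0$ such that the following holds for each $\tau\in(0,\tau_0)$ and all
sufficiently large $\Lambda$. If
\[
 G(s)=\frac{|s|^{p+1}}{p+1}-\Lambda\frac{s^4}{(1+s^2)^{1+\tau}},\qquad s\in\R,
\]
then $g=G'$ satisfies {\rm (g0)} and {\rm (g1)}, but \eqref{main} with $m=m_1$ has no solution
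$(\mu,u)\in[0,\infty)\times H^1(\R^N)$. On the other hand, \eqref{main} has a positive solution for every
$m\ne m_1$ close to $m_1$.
\end{Theorem}

\subsection{Variational setting and strategy}

Instead of working with the Lagrangian $\Psi_\mu(u)-\mu m$ on a product space as in \cite{CGIT,CGT}, we
maximize it over a compact range of frequencies:
\[
 J(u)=\max_{\mu_1\le\mu\le\mu_2}\big(\Psi_\mu(u)-\mu m\big).
\]
Penalizing the mass constraint is a known device \cite{BES}; compare also the relaxed constraint in \cite{BM}.
The mountain pass theorem gives a solution which has mass $m$, or else has frequency $\mu_1$ and smaller
mass, or else has frequency $\mu_2$ and larger mass. Condition (G2) excludes the second case for small
$\mu_1$. To exclude the third, we show that the solutions of large frequency form a single curve. A result of
this kind is proved in \cite{JZZ} under hypotheses on $g'$. Here $g$ is only continuous, so we parametrize by
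$u(0)$ and use integration by parts in place of differentiating $g$.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{S:pre} collects known facts and proves Proposition
\ref{P:G2}. Section \ref{S:ends} describes the solutions of large and small frequency, and Section \ref{S:b}
studies $b$. Theorems \ref{T:ex}, \ref{T:near}, \ref{T:rig} and \ref{T:non} are proved in Sections
\ref{S:ex}, \ref{S:near}, \ref{S:rig} and \ref{S:non}. The appendix contains a monotonicity property of the planar
soliton.

\section{Preliminaries}\label{S:pre}

Conditions (g0) and (G1) are assumed from now on. They give $|g(s)|\le C_0|s|^p$. Integrals without a domain
are over $\R^N$. Radial functions are regarded as functions of $r=|x|$. We write $\ur=\min\{r,1\}$ and
$\xi_0=\omega(0)>1$.

\subsection{The pure power}

Let $\I_0(u)=\frac12\norm{\nabla u}_2^2-\frac1{p+1}\norm u_{p+1}^{p+1}$ and $\Psi^0=\I_0+\M$ on $H^1(\R^N)$.
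Then $\norm{\nabla\omega}_2^2=Nm_1$, $\I_0(\omega_\mu)=0$ and $\max_{t\geq0}\Psi^0(t\omega)=m_1$. We use the
following classical facts.
\begin{itemize}
\item[($\omega$1)] (Weinstein \cite{W1,W2}.) For $u\in H^1(\R^N)$,
\begin{equation}\label{GN}
 \norm u_{p+1}^{p+1}\le\frac{N+2}N\Big(\frac{\M(u)}{m_1}\Big)^{2/N}\norm{\nabla u}_2^2 .
\end{equation}
In particular $\I_0(u)\geq0$ if $\M(u)\le m_1$. If $\M(v_j)=m_1$, $\norm{\nabla v_j}_2^2=Nm_1$ and
$\I_0(v_j)\to0$, then $v_j\to\omega$ in $H^1$ up to translations and signs.
\item[($\omega$2)] (Kwong \cite{Kw}; see also \cite{CGNT}.) The function $\omega_\mu$ is the only positive radial
solution of $-\Delta u+\mu u=u^p$ that tends to $0$. The kernel of $L=-\Delta+1-p\omega^{p-1}$ in $H^1$ is
spanned by the $\partial_i\omega$. The regular radial solution of $L\phi=0$ with $\phi(0)=1$ tends to $-\infty$ as
$r\to\infty$.
\end{itemize}

\begin{Lemma}\label{L:quad}
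If $v$ is close enough to $\omega$ in $H^1(\R^N)$, then $|\Psi^0(v)-m_1|\le C\norm{(\Psi^0)'(v)}_{H^{-1}}^2$.
\end{Lemma}

\begin{proof}
Translate $v$ so that $w=v-\omega$ has minimal $H^1$ norm. Then $w$ is orthogonal in $H^1$ to the kernel of the
Fredholm operator $L:H^1\to H^{-1}$. Since $\Psi^0$ is of class $C^2$,
\[
 \norm w_{H^1}\le C\norm{Lw}_{H^{-1}}\le C\norm{(\Psi^0)'(v)}_{H^{-1}}+o(\norm w_{H^1}).
\]
It remains to use $|\Psi^0(v)-m_1|\le C\norm w_{H^1}^2$.
\end{proof}

\subsection{Solutions with fixed frequency}

Put $P_\mu(u)=N\Psi_\mu(u)-\norm{\nabla u}_2^2$. Every $H^1$ solution of $-\Delta u+\mu u=g(u)$ satisfies
$\Psi_\mu'(u)u=0$ and the Pohozaev identity $P_\mu(u)=0$ \cite{BL}. Eliminating $\mu$ from these gives
\begin{equation}\label{Poh}
 \I_0(u)=\frac N4\int\big(h(u)u-2H(u)\big).
\end{equation}
If $P_\mu(u)=0$, then for all $t>0$
\begin{equation}\label{dil}
 \Psi_\mu(u(\cdot/t))=\Big(\frac12t^{N-2}-\frac{N-2}{2N}t^N\Big)\norm{\nabla u}_2^2
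 \le\frac1N\norm{\nabla u}_2^2=\Psi_\mu(u).
\end{equation}
For $u\in E\setminus\{0\}$, we denote by $\widehat u$ the dilation $u(\cdot/t)$ that belongs to $\cS$.

\begin{Lemma}\label{L:rad}
Let $\mu\geq0$ and $u\in\Sigma_\mu$. Then $\cE=\frac12u'^2+G(u)-\frac\mu2u^2$ is non-negative,
$u$ is non-increasing, and $\mu\le C_0u(0)^{p-1}$.
\end{Lemma}

\begin{proof}
By elliptic regularity and radial symmetry, $u$ is of class $C^2$ and tends to $0$. Since
$\cE'=-\frac{N-1}ru'^2$ and $\liminf_{r\to\infty}|u'|=0$, the function $\cE$ decreases to $0$. Suppose
$u'(r_0)>0$. Let $r_1<r_0$ be the last zero of $u'$ before $r_0$, and take $r_2>r_0$ with $u(r_2)=u(r_1)$. Then
$\cE(r_2)\geq\cE(r_1)$, which contradicts $\cE'(r_0)<0$. Finally, $u''(0)\le0$ gives $\mu u(0)\le g(u(0))$.
\end{proof}

By \cite{BL,BGK}, for each $\mu>0$ the level $a(\mu)$ is positive and attained. We call the minimizers
\emph{least energy solutions}. By Jeanjean and Tanaka \cite{JT},
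\begin{align}
 a(\mu)&=\inf\{\Psi_\mu(u)\mid u\in E\setminus\{0\},\ P_\mu(u)=0\}\label{aP}\\
 &=\inf\Big\{\max_{[0,1]}\Psi_\mu\circ\gamma\ \Big|\ \gamma\in C([0,1],E),\ \gamma(0)=0,\ \Psi_\mu(\gamma(1))<0\Big\}.\label{aMP}
\end{align}
These formulas are stated there for odd $g$. They also hold for our extension. Indeed $\Psi_\mu(u^+)\le\Psi_\mu(u)$,
and if $u\neq0$ and $P_\mu(u)=0$, then $u^+\ne0$ and $P_\mu(tu^+)=0$ for some $t\in(0,1]$.
The function $a$ is continuous \cite[Proposition 3.1]{CGIT}.

The next lemma is known; see \cite[Theorems 1.3 and 1.4]{CGT} and, for powers, \cite{DST,DDGS}.

\begin{Lemma}\label{L:supp}
If $u$ is a least energy solution at $\mu_0>0$, then
\begin{equation}\label{supp}
 a(\mu)\le a(\mu_0)+\M(u)(\mu-\mu_0)+o(|\mu-\mu_0|)\quad\text{as }\mu\to\mu_0 .
\end{equation}
Hence \eqref{main} has a positive solution whenever $\mu\mapsto a(\mu)-m\mu$ has a local minimum.
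\end{Lemma}

\begin{proof}
Let $u^t=u(\cdot/t)$ if $N\geq3$ and $u^t=tu$ if $N=2$. The function $(\mu,t)\mapsto P_\mu(u^t)$ is $C^1$, and its
$t$-derivative at $(\mu_0,1)$ is a negative multiple of $\norm{\nabla u}_2^2$. So $P_\mu(u^{t(\mu)})=0$ for a
$C^1$ function $t(\mu)$ with $t(\mu_0)=1$. Now \eqref{supp} follows from \eqref{aP} and
$\frac d{dt}\Psi_{\mu_0}(u^t)|_{t=1}=0$. At a local minimum, \eqref{supp} forces $\M(u)=m$.
\end{proof}

\subsection{The zero mass case}

\begin{proof}[Proof of Proposition \ref{P:G2}]
Let $u\in\Sigma_0$.

(i) The function $-r^{N-1}u'\geq0$ has derivative $r^{N-1}g(u)$, which is positive for large $r$.
So $-u'\geq cr^{1-N}$ for large $r$, with $c>0$. For $N=2$ this contradicts $u>0$. For $N=3,4$ it gives $u\geq c'r^{2-N}$,
which contradicts $u\in L^2$. Thus $\Sigma_0=\emptyset$.

(ii) Again $\Sigma_0=\emptyset$, because $E\subset L^{p+1}(\R^N)$.

(iii) We have $\int g(u)u=\norm{\nabla u}_2^2=2^*\int G(u)$. The hypothesis can be written as
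$g(s)s-\theta G(s)\le(1-\frac\theta{2^*})\frac N{N+2}s^{p+1}$, and by (G1) it is strict for small $s>0$. Hence
\[
 \Big(1-\frac\theta{2^*}\Big)\norm{\nabla u}_2^2<\Big(1-\frac\theta{2^*}\Big)\frac N{N+2}\norm u_{p+1}^{p+1}.
\]
By \eqref{GN}, this is impossible if $\M(u)\le m_1$.
\end{proof}

\section{Solutions with large or small frequency}\label{S:ends}

\subsection{Rescaled solutions}

An \emph{$\eps$-profile} is a triple $(k,\nu,v)$, where $k\in C([0,\xi_0])$ satisfies $|k(s)|\le\eps s$, $\nu>0$, and
$v\in E$ is a positive non-increasing solution of
\begin{equation}\label{prof}
 -\Delta v=f(v):=v^p+k(v)-\nu v,\qquad v(0)=\xi_0 .
\end{equation}
As in Lemma \ref{L:rad}, we have $\cE=\frac12v'^2+F(v)\geq0$, where $F(s)=\int_0^sf$. The change of variables
\begin{equation}\label{scale}
 u(x)=Av(A^{2/N}x),\qquad A=u(0)/\xi_0,\qquad \nu=\mu A^{-4/N},\qquad k_A(s)=A^{-p}h(As)
\end{equation}
turns $u\in\Sigma_\mu$, $\mu>0$, into an $\eps_A$-profile. By (G1), $|h(s)|\le\delta s^p+C_\delta s$ for every
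$\delta>0$, so we can take $\eps_A\to0$ as $A\to\infty$.

\begin{Lemma}\label{L:prof}
If $(k_j,\nu_j,v_j)$ are $\eps_j$-profiles and $\eps_j\to0$, then $\nu_j\to1$ and $v_j\to\omega$ in
$C^2_{\rm loc}([0,\infty))$ and in $E$. Moreover, there are $\eps_0,C>0$ such that every $\eps_0$-profile satisfies
$\frac12\le\nu\le2$, $v\le Ce^{-r/2}$ and
\begin{equation}\label{bds}
 C^{-1}\ur\, v\le-v'\le C\ur\, v,\qquad |v''|\le Cv .
\end{equation}
\end{Lemma}

\begin{proof}
Since $f_j(\xi_0)\geq0$, the sequence $\nu_j$ is bounded. We have
\begin{equation}\label{vr}
 -v_j'(r)/r=\int_0^1f_j(v_j(rt))\,t^{N-1}\,dt .
\end{equation}
So, along a subsequence, $\nu_j\to\nu\geq0$ and $v_j\to v$ in $C^2_{\rm loc}$. The limit is a positive non-increasing
solution of $-\Delta v+\nu v=v^p$ with non-negative energy $\cE$. We have $\nu>0$, because for subcritical $p$ the
nonzero regular radial solutions of $-\Delta v=|v|^{p-1}v$ change sign. The number $\ell=v(\infty)$ satisfies
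$\ell^p=\nu\ell$ and $\frac{\ell^{p+1}}{p+1}\geq\frac\nu2\ell^2$, so $\ell=0$. By ($\omega$2), $v=\omega_\nu$, and
$v(0)=\xi_0$ gives $\nu=1$.

Fix $R\geq1$ with $\omega(R)^{p-1}<\frac12$, and let $j$ be large. On $[0,R]$, formula \eqref{vr} shows that
$v_j'/r\to\omega'/r<0$ uniformly. On $[R,\infty)$, the inequality $\cE\geq0$ gives $-v_j'\geq v_j/2$. Hence $v_j$ decays
exponentially, and for $r\geq R$
\[
 -r^{N-1}v_j'(r)=-\int_r^\infty f_j(v_j)\rho^{N-1}d\rho
 \le Cv_j(r)\int_r^\infty e^{-(\rho-r)/2}\rho^{N-1}d\rho\le Cr^{N-1}v_j(r).
\]
The equation then gives the bound for $v_j''$, and dominated convergence gives $v_j\to\omega$ in $E$. All constants
depend only on $N$, so the existence of $\eps_0$ follows by contradiction.
\end{proof}

\begin{Corollary}\label{C:large}
Let $\mu_j>0$ and $u_j\in\Sigma_{\mu_j}$. Then $\mu_j\to\infty$ if and only if $u_j(0)\to\infty$. In that case the
functions $v_j=\mu_j^{-N/4}u_j(\mu_j^{-1/2}\,\cdot)$ are uniformly bounded, converge to $\omega$ in $E$, and satisfy
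\eqref{bds} for large $j$. Moreover, $\int K(u_j)\to0$ for each continuous $K$ such that $|K(s)|\le Cs^2$ and
$K(s)=o(s^2)$ at $\infty$.
\end{Corollary}

\begin{proof}
The first two assertions follow from Lemmas \ref{L:rad} and \ref{L:prof}, since $\nu\to1$ in \eqref{scale}. For the last,
apply dominated convergence to $\int K(u_j)=\int\mu_j^{-N/2}K(\mu_j^{N/4}v_j)$.
\end{proof}

\subsection{The curve of large solutions}

\begin{Proposition}\label{P:curve}
There is $\xi_*>0$ such that, for each $\xi\geq\xi_*$, exactly one pair $(\mu_\xi,u_\xi)$ satisfies $\mu_\xi>0$,
$u_\xi\in\Sigma_{\mu_\xi}$ and $u_\xi(0)=\xi$. The function $\xi\mapsto\M(u_\xi)$ is continuous.
\end{Proposition}

\begin{proof}
We show that, for small $\eps$, each continuous $k$ with $|k(s)|\le\eps s$ belongs to exactly one $\eps$-profile.
By \eqref{scale}, this gives the first assertion. Continuity then follows from uniqueness, since $k_A$ depends
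continuously on $A$ and the bounds of Lemma \ref{L:prof} give compactness in $E$ and in $C^1_{\rm loc}$.

Suppose that uniqueness fails. Then, along a sequence $\eps\to0$, there are distinct $\eps$-profiles $(k,\nu,v)$ and
$(k,\tilde\nu,\tilde v)$ with $d=\tilde\nu-\nu\geq0$. The function
$\psi=\partial_\mu\omega_\mu|_{\mu=1}-\frac N4\xi_0\phi$ is the regular radial solution of $L\psi=-\omega$ with
$\psi(0)=0$. By ($\omega$2) it tends to $+\infty$. Fix $R$ such that
\[
 \psi(R)>0,\qquad\psi'(R)>0,\qquad\omega(R)<1 .
\]
We shall also regard $r$ and $\Phi=-r^{N-1}v'>0$ as functions of $s=v(r)\in(0,\xi_0)$. They satisfy
\begin{equation}\label{hod}
 \frac{dr}{ds}=-\frac{r^{N-1}}\Phi,\qquad\frac{d(\Phi^2)}{ds}=-2r^{2N-2}f(s).
\end{equation}
The same system holds for $\tilde r,\tilde\Phi$, with $\tilde f(s)=f(s)-d\,s$. It is locally Lipschitz in the unknowns.

\Step{1}{For small $\eps$ we have $d>0$, and $(\tilde v-v)/d\to\psi$ in $C^1([0,R])$.}
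Put $w=\tilde v-v$, $v_t=v+tw$ and $X(r)=\sup_{0<\rho\le r}|w'(\rho)|/\rho$. Since $w(0)=0$, we have
$|w(r)|\le X(r)r^2$. Subtracting the two equations gives
\begin{equation}\label{diff}
 r^{N-1}w'(r)=\int_0^r\Big(d\,\tilde v+\Big(\nu-p\int_0^1v_t^{p-1}dt\Big)w\Big)\rho^{N-1}d\rho-T(r),
\end{equation}
where
\[
 T(r):=\int_0^r(k(\tilde v)-k(v))\rho^{N-1}d\rho
 =\int_0^1\Big\{\frac{k(v_t)\,w\,r^{N-1}}{v_t'}(r)-\int_0^rk(v_t)\Big(\frac{w\rho^{N-1}}{v_t'}\Big)'d\rho\Big\}dt .
\]
To justify the last equality, note that \eqref{bds} gives $-v_t'\geq c\rho$ and $|v_t''|\le C$ on $[0,R]$. Hence
\[
 \Big|\frac{w\rho^{N-1}}{v_t'}\Big|\le CX(\rho)\rho^N,\qquad
 \Big|\Big(\frac{w\rho^{N-1}}{v_t'}\Big)'\Big|\le CX(\rho)\rho^{N-1}.
\]
For $k\in C^1$ the equality follows from $k'(v_t)=(k(v_t))'/v_t'$ and integration by parts. It extends to continuous
$k$ by uniform approximation, with $v$ and $\tilde v$ fixed.

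Therefore $|T(r)|\le C\eps X(r)r^N$, and \eqref{diff} yields
\[
 X(r)\le Cd+C\int_0^rX(\rho)\,d\rho+C\eps X(r)\quad\text{on }(0,R].
\]
By Gronwall's inequality, $X(R)\le Cd$. If $d=0$, then $v=\tilde v$ on $[0,R]$, and hence everywhere by \eqref{hod}.
So $d>0$. The functions $w/d$ are uniformly Lipschitz on $[0,R]$, and $|T(r)|/d\le C\eps r^N$. Dividing \eqref{diff} by
$d$ and letting $\eps\to0$ proves the claim.

\Step{2}{Uniqueness.}
We use a separation argument in the manner of Peletier and Serrin \cite{PS}. For small $\eps$, Step 1 gives
$\tilde v(R)>v(R)$ and $\tilde v'(R)>v'(R)$, and we have $\tilde f<f<0$ on $(0,\tilde v(R)]$. In particular
$-r^{N-1}\tilde v'$ is decreasing for $r\geq R$. Thus at the level $s_1=v(R)$ we have
\[
 \tilde r>r,\qquad\tilde\Phi<\Phi .
\]
As long as these inequalities hold, \eqref{hod} shows that $\tilde r-r$ and $\Phi^2-\tilde\Phi^2$ increase when $s$
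decreases. So they hold on $(0,s_1]$, and $\Phi$ is bounded away from $0$ there. This contradicts the exponential decay of $v'$.

\Step{3}{Existence.}
We use the shooting method \cite{BLP}. Assume first that $k$ is Lipschitz, and extend it by constants outside
$[0,\xi_0]$. Let $v$ be the regular radial solution of the initial value problem \eqref{prof}, with $v^p$ read as
$|v|^{p-1}v$. Define
\[
 \mathcal N=\{\nu\mid v\text{ takes a negative value}\},\qquad
 \mathcal P=\{\nu\mid v>0\text{ on }[0,r]\text{ and }\cE(r)<0\text{ for some }r\}.
\]
These sets are open, and they are disjoint because $\cE$ is non-increasing. The solution for $k=0$, $\nu=0$ changes sign.
So there is $\nu_-\in(0,1)$, depending only on $N$, which lies in $\mathcal N$ for all small $\eps$. Also
$\nu_+=\xi_0^{p-1}\in\mathcal P$ for small $\eps$, since then $\cE(0)<0$. Hence some $\nu\in(\nu_-,\nu_+)$ lies in neither
set. For this $\nu$ we have $v>0$ and $\cE\geq0$ on $[0,\infty)$.

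If $s>0$ and $F(s)\geq0$, then $s^{p-1}\geq\frac{p+1}2(\nu-\eps)>\nu+\eps$ for small $\eps$, so $f(s)>0$. It follows that $v''<0$ at
every critical point of $v$, so $v$ is decreasing. It also follows that $v(\infty)=0$, since this limit is a zero of $f$ at
which $F\geq0$. As in Lemma \ref{L:prof}, $v$ and $v'$ decay exponentially. Thus $(k,\nu,v)$ is an $\eps$-profile.

A general $k$ is the uniform limit of its piecewise linear interpolants, which obey the same bound. Lemma \ref{L:prof}
allows us to pass to the limit.
\end{proof}

\subsection{Small frequencies}

\begin{Lemma}\label{L:small}
Let $\mu_j\to0^+$ and $u_j\in\Sigma_{\mu_j}$.
\begin{itemize}
\item[\rm(i)] If $\Psi_{\mu_j}(u_j)\to0$, then $u_j(0)\to0$.
\item[\rm(ii)] If {\rm (G2)} holds and $\limsup_j\M(u_j)\le m_1$, then $\Psi_{\mu_j}(u_j)\to0$.
\end{itemize}
\end{Lemma}

\begin{proof}
By Corollary \ref{C:large}, $u_j(0)$ is bounded. So any sequence of translates of $u_j$ has a subsequence that converges in
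$C^1_{\rm loc}$ to a solution of $-\Delta u=g(u)$.

(i) Otherwise there are $s>0$ with $g(s)>0$ and, along a subsequence, points $x_j$ with $u_j(x_j)=s$. Since
$\norm{\nabla u_j}_2^2=N\Psi_{\mu_j}(u_j)\to0$, the limit of $u_j(\cdot+x_j)$ is the constant $s$. This is not a solution.

(ii) We have $N\Psi_{\mu_j}(u_j)=\norm{\nabla u_j}_2^2\le\int g(u_j)u_j\le2C_0u_j(0)^{p-1}\M(u_j)$. So $u_j$ is bounded in
$E$, and it suffices to show $u_j(0)\to0$. If this fails, a subsequence converges locally uniformly to some $u\in E$ with $u\geq0$,
$u(0)>0$ and $\M(u)\le m_1$. By the strong maximum principle $u\in\Sigma_0$, which contradicts (G2).
\end{proof}

\section{Properties of $b(\mu)$}\label{S:b}

\begin{Proposition}\label{P:b}
\begin{itemize}
\item[\rm(i)] As $\mu\to0$, we have $b(\mu)\to0$ and $\limsup b(\mu)/\mu\le0$.
\item[\rm(ii)] If $H\geq0$ (resp.\ $H\le0$) near $0$, then $b\le0$ (resp.\ $b\geq0$) near $0$.
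\item[\rm(iii)] If $\liminf_{s\to\infty}H(s)/s^2\geq0$, then $\limsup_{\mu\to\infty}b(\mu)\le0$.
If $\limsup_{s\to\infty}H(s)/s^2\le0$, then $\liminf_{\mu\to\infty}b(\mu)\geq0$.
\item[\rm(iv)] If $b\geq0$ on $(0,\infty)$, then $\I\geq0$ on $\cS$.
\end{itemize}
\end{Proposition}

\begin{proof}
Write $H^\pm=\max\{\pm H,0\}$ and fix $T>1$ with $\Psi^0(T\omega)<0$. We have
$\Psi_\mu(t\omega_\mu)=\mu\Psi^0(t\omega)-\int H(t\omega_\mu)$. By (G1),
$\max_{0\le t\le T}\int|H(t\omega_\mu)|=o(\mu)$ as $\mu\to0$ and as $\mu\to\infty$. So \eqref{aMP} gives, for small and for
large $\mu$,
\begin{equation}\label{up}
 -m_1\mu<b(\mu)\le\max_{0\le t\le T}\int H^-(t\omega_\mu).
\end{equation}
If $u$ is a least energy solution at any $\mu>0$, then \eqref{dil} and ($\omega$1) give
\begin{equation}\label{low}
 b(\mu)\geq\Psi_\mu(\widehat u)-\mu m_1=\I(\widehat u)\geq-\frac{m_1}{\M(u)}\int H(u).
\end{equation}
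Assertion (i) and the first half of (ii) follow from \eqref{up}. The second half of (ii) follows from \eqref{low}, because
$u(0)\to0$ as $\mu\to0$ by (i) and Lemma \ref{L:small}(i).

In the first case of (iii), $H^-(s)\le\delta s^2+C_\delta s$ for every $\delta>0$. Since $\norm{\omega_\mu}_1\to0$ as
$\mu\to\infty$, the claim follows from \eqref{up}. In the second case, use \eqref{low} and Corollary \ref{C:large} with $K=H^+$.

For (iv), let $u\in\cS$ with $\I(u)<0$. Then $P_0(u)<0$, so $P_\mu(u)=0$ for some $\mu>0$. By \eqref{aP}, $b(\mu)\le\I(u)<0$.
\end{proof}

The next estimate concerns all positive solutions. It is needed only for Theorem \ref{T:near}.

\begin{Proposition}\label{P:level}
Assume {\rm (H$_0$)}. If $\mu_j\to\infty$ and $u_j\in\Sigma_{\mu_j}$, then $\Psi_{\mu_j}(u_j)-\mu_jm_1\to0$.
\end{Proposition}

\begin{proof}
Let $v_j$ be as in Corollary \ref{C:large}, and omit the index. We have
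\[
 \Psi_\mu(u)-\mu m_1=\mu(\Psi^0(v)-m_1)-\int H(u),
\]
and the last integral tends to $0$. Moreover $(\Psi^0)'(v)=k(v)$, where $k=k_A$ with $A=\mu^{N/4}$. By Lemma \ref{L:quad}, it
suffices to prove that $\mu^{1/2}\norm{k(v)}_{H^{-1}}\to0$. We know that $|k(v)|\le\eps v$ with $\eps\to0$, and that
$K(s)=\int_0^sk$ satisfies $|K(s)|\le C\mu^{-1}s^2$.

Let $\varphi\in C_c^\infty$ be radial with $\norm\varphi_{H^1}\le1$, and let $0<r_0<\frac12$. Take a radial cut-off function
$\zeta$ with $\zeta=0$ on $[0,r_0]$, $\zeta=1$ on $[2r_0,\infty)$ and $|\zeta'|\le2/r_0$. Then
$|\int k(v)(1-\zeta)\varphi|\le C\eps r_0^{N/2}\le C\eps r_0$. Integration by parts and \eqref{bds} give
\[
 \Big|\int k(v)\zeta\varphi\Big|=C\Big|\int_0^\infty K(v)\Big(\frac{\zeta\varphi r^{N-1}}{v'}\Big)'dr\Big|
 \le\frac C\mu\int_{|x|>r_0}\frac v{\ur^2}\big(|\varphi|+|\nabla\varphi|\big)\,dx\le\frac C{\mu r_0}.
\]
Taking $r_0=\ell\mu^{-1/2}$, we get $\limsup\mu^{1/2}\norm{k(v)}_{H^{-1}}\le C/\ell$ for every $\ell>0$.
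\end{proof}

\section{A penalized functional and proof of Theorem \ref{T:ex}}\label{S:ex}

\subsection{The mountain pass value}

Fix $\theta\in(2,p+1)$. By (G1), $\theta G(s)-g(s)s\le C_1s^2$ for some $C_1>0$. We call an interval
$Q=[\mu_1,\mu_2]\subset(0,\infty)$ \emph{admissible} if $\mu_1<\mu_2$ and $(\theta-2)\mu_2>2C_1$. For such $Q$ and $m>0$, put
$\chi(t)=\max\{\mu_1t,\mu_2t\}$ and
\[
 J(u)=\max_{\mu\in Q}\big(\Psi_\mu(u)-\mu m\big)=\I(u)+\chi(\M(u)-m),\qquad
 c(m,Q)=\inf_{\gamma\in\Gamma}\max_{t\geq0}J(\gamma(t)).
\]
Here $\Gamma$ consists of the paths $\gamma\in C([0,\infty),E)$ with $\gamma(0)=0$ and $\gamma(t)=t\omega$ for large $t$. Note that
$J(t\omega)\to-\infty$. The value $c(m,Q)$ does not decrease when $Q$ is enlarged, and by \eqref{aMP}
\begin{equation}\label{c}
 c(m,Q)\geq\max_{\mu\in Q}\big(a(\mu)-\mu m\big)>J(0),\qquad |c(m,Q)-c(m',Q)|\le\mu_2|m-m'| .
\end{equation}

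\begin{Proposition}\label{P:MP}
There are $\mu\in Q$ and $u\in\Sigma_\mu$ such that $\Psi_\mu(u)-\mu m=c(m,Q)$ and one of the following holds:
\[
 {\rm(A)}\ \ \M(u)=m;\qquad{\rm(B)}\ \ \mu=\mu_1,\ \M(u)<m;\qquad{\rm(C)}\ \ \mu=\mu_2,\ \M(u)>m .
\]
\end{Proposition}

\begin{proof}
Let $\chi_n\geq\chi$ be convex $C^1$ functions equal to $\chi$ for $|t|\geq1/n$. Put
$J_n=\I+\chi_n(\M-m)$, so that $J_n\to J$ uniformly. For large $T$, the number $c(m,Q)$ is the mountain pass value of $J$
between $0$ and $T\omega$. By \eqref{c} and the mountain pass theorem for $J_n$, there are $u_n\in E$ with
$J_n(u_n)\to c(m,Q)$ and $J_n'(u_n)\to0$. We have $J_n'(u_n)=\Psi_{\nu_n}'(u_n)$, where $\nu_n=\chi_n'(\M(u_n)-m)\in Q$.
Since $\chi_n(t)\geq\mu_2t$,
\[
 \theta J_n(u_n)-J_n'(u_n)u_n\geq\frac{\theta-2}2\norm{\nabla u_n}_2^2+\big((\theta-2)\mu_2-2C_1\big)\M(u_n)-\theta\mu_2m .
\]
So $u_n$ is bounded in $E$. Along a subsequence, $\nu_n\to\mu\in Q$ and $u_n\rightharpoonup u$. The embedding
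$E\subset L^{p+1}$ is compact, so $(-\Delta+\mu)u_n=g(u_n)+o(1)$ converges in $E^*$. Hence $u_n\to u$ in $E$,
$\Psi_\mu'(u)=0$ and $J(u)=c(m,Q)>J(0)$. Thus $u\ne0$, and $u>0$ by the maximum principle.

If $\M(u)<m$, then $\nu_n=\mu_1$ for large $n$. If $\M(u)>m$, then $\nu_n=\mu_2$ for large $n$. In all cases
$J(u)=\Psi_\mu(u)-\mu m$.
\end{proof}

\subsection{Proof of Theorem \ref{T:ex}}

Suppose that $b$ is not strictly monotone and that \eqref{main} with $m=m_1$ has no positive solution.

\Step{1}{We have $b(\mu_0)>0$ for some $\mu_0$, and $b$ is strictly decreasing near $\infty$.}
By Lemma \ref{L:supp}, $b$ has no local minimum. So $b(y)>\min\{b(x),b(z)\}$ whenever $x<y<z$. Since $b$ is continuous and
not strictly monotone, there are $\mu'<\mu''$ with $b(\mu')=b(\mu'')$. Take $\mu_0\in(\mu',\mu'')$; then $b(\mu_0)>b(\mu')$. The
same inequality now shows that $b<b(\mu')$ on $(0,\mu')$ and that $b$ is strictly decreasing on $[\mu'',\infty)$. Since $b(\mu)\to0$ as
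$\mu\to0$, we get $b(\mu_0)>0$.

\Step{2}{For large $\mu$, every $u\in\Sigma_\mu$ satisfies $\M(u)<m_1$.}
By Lemma \ref{L:rad}, these solutions lie on the curve of Proposition \ref{P:curve}. The continuous function
$\M(u_\xi)-m_1$ has no zero, so its sign is constant. For a least energy solution $u$ of large frequency, Step 1 and
\eqref{supp}, used to the left of that frequency, give $\M(u)\le m_1$. So the sign is negative.

\Step{3}{Conclusion.}
Fix a large $\mu_2>\mu_0$ and apply Proposition \ref{P:MP} with $m=m_1$ and $\mu_1<\mu_0$. Case (A) is excluded by assumption,
and case (C) by Step 2. Hence there is $u\in\Sigma_{\mu_1}$ with $\M(u)<m_1$ and, by \eqref{c},
$\Psi_{\mu_1}(u)\geq b(\mu_0)>0$. As $\mu_1\to0$, this contradicts Lemma \ref{L:small}(ii).

\smallskip
Finally, Proposition \ref{P:b}(i)--(iii) shows that $b$ is not strictly increasing under (H$_+$), and not strictly decreasing under
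(H$_-$). \qed

\section{Masses near $m_1$ and proof of Theorem \ref{T:near}}\label{S:near}

\subsection{The degenerate case}

\begin{Lemma}\label{L:D}
Assume $\I\geq0$ on $\cS$. Suppose that, for all $\eps>0$ and $0<\kappa_1<\kappa_2$, some connected subset of
$\{u\in\cS\mid\I(u)\le\eps\}$ meets both $\{\norm{\nabla u}_2\le\kappa_1\}$ and $\{\norm{\nabla u}_2\geq\kappa_2\}$. Then {\rm (D)} holds.
\end{Lemma}

\begin{proof}
Let $\cK=\{u\in\cS\mid\I(u)=0\}$. Each $u\in\cK$ minimizes $\I$ on $\cS$, so $\Psi_\mu'(u)=0$ for some $\mu$. The Pohozaev
identity gives $Nm_1\mu=\norm{\nabla u}_2^2>0$, and hence $u\in\Sigma_\mu$. By Corollary \ref{C:large} and elliptic estimates,
$u\mapsto u(0)$ is continuous on $\cK$.

Suppose this map omits a value $\xi>0$. Then $\cK$ is the union of the disjoint closed sets
$\cK_\pm=\{u\in\cK\mid\pm(u(0)-\xi)>0\}$. By Lemmas \ref{L:small}(i) and \ref{L:rad}, there are $0<\kappa_1<\kappa_2$ with
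$\norm{\nabla u}_2>\kappa_1$ on $\cK_+$ and $\norm{\nabla u}_2<\kappa_2$ on $\cK_-$. The closed sets
\[
 \cK_-\cup\{\norm{\nabla u}_2\le\kappa_1\},\qquad\cK_+\cup\{\norm{\nabla u}_2\geq\kappa_2\}
\]
are disjoint, so they have disjoint open neighborhoods $U_-$ and $U_+$ in $E$. By the hypothesis, there are
$u_n\in\cS\setminus(U_-\cup U_+)$ with $\I(u_n)\to0$.

Since $\kappa_1<\norm{\nabla u_n}_2<\kappa_2$, we may assume $u_n\rightharpoonup u$. Then
$\int G(u)=\lim\frac12\norm{\nabla u_n}_2^2>0$, $\I(u)\le0$, and $\widehat u=u(\cdot/t)$ with $t\geq1$. The inequality
\[
 0\le\I(\widehat u)=t^{N-2}\Big(\I(u)-(t^2-1)\int G(u)\Big)
\]
forces $t=1$ and $\I(u)=0$. So $u\in\cK$ and $u_n\to u$ strongly. This contradicts $u_n\notin U_-\cup U_+$.
\end{proof}

\subsection{Proof of Theorem \ref{T:near}}

By Proposition \ref{P:b}, $b$ tends to $0$ at $0$ and at $\infty$. At least one of three cases occurs.

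\smallskip\noindent\textbf{Case 1:} \textsl{$b(\mu_0)<0$ for some $\mu_0$.}
Choose $\mu'<\mu_0<\mu''$ with $b(\mu_0)<\min\{b(\mu'),b(\mu'')\}$. For $m$ near $m_1$, the function $a(\mu)-m\mu$ satisfies the
same inequality. So it has a local minimum, and Lemma \ref{L:supp} applies.

\smallskip\noindent\textbf{Case 2:} \textsl{$c_0:=c(m_1,Q_0)>0$ for some admissible $Q_0$.}
By Lemma \ref{L:small}(ii) and Proposition \ref{P:level}, there are $Q=[\mu_1,\mu_2]\supset Q_0$ and $\delta_0>0$ such that
\[
 \Psi_{\mu_1}<\frac{c_0}2\ \text{ on }\Sigma_{\mu_1}\cap\{\M\le m_1+\delta_0\},\qquad
 \Psi_{\mu_2}-\mu_2m_1<\frac{c_0}4\ \text{ on }\Sigma_{\mu_2}.
\]
Let $|m-m_1|<\min\{m_1,\delta_0,c_0/(4\mu_2)\}$. Then $c(m,Q)\geq\frac34c_0$ by \eqref{c}. Cases (B) and (C) of Proposition \ref{P:MP}
would give $c(m,Q)<\frac12c_0$, so (A) holds.

\smallskip\noindent\textbf{Case 3:} \textsl{$b\geq0$, and $c(m_1,Q)\le0$ for every admissible $Q$.}
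We show that (D) holds. By Proposition \ref{P:b}(iv), $\I\geq0$ on $\cS$. Given $0<\kappa_1<\kappa_2$, choose an admissible $Q$ with
$Nm_1\mu_1<\kappa_1^2$ and $Nm_1\mu_2>\kappa_2^2$. For $u\ne0$, define $\mu(u)\in\R$ by $P_{\mu(u)}(u)=0$, that is,
\[
 \mu(u)=\frac1{\M(u)}\Big(\int G(u)-\frac{N-2}{2N}\norm{\nabla u}_2^2\Big).
\]
This function is continuous, $\mu(t\omega)\to\infty$ as $t\to\infty$, and $\limsup_{u\to0}\mu(u)\le0$ by \eqref{GN}. Take
$\gamma\in\Gamma$ with $J\circ\gamma\le\eps$. On some subarc of $\gamma$ that avoids $0$, the value $\mu(u)$ stays in $Q$ and runs from $\mu_1$ to
$\mu_2$. For $u$ on this arc and $\mu=\mu(u)$, inequality \eqref{dil} gives
\[
 \mu m_1\le\Psi_\mu(\widehat u)\le\Psi_\mu(u)=\frac1N\norm{\nabla u}_2^2\le\mu m_1+\eps .
\]
Hence $\I(\widehat u)\le\eps$. If $N=2$, then $\norm{\nabla\widehat u}_2=\norm{\nabla u}_2$. If $N\geq3$, the maximum in \eqref{dil} at $t=1$
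is strict, so the dilation factor tends to $1$ uniformly as $\eps\to0$. In both cases
$\norm{\nabla\widehat u}_2^2=Nm_1\mu(u)+o(1)$ as $\eps\to0$. So, for small $\eps$, the image of the arc under $u\mapsto\widehat u$ is a
connected set as required in Lemma \ref{L:D}. \qed

\section{Rigidity and proof of Theorem \ref{T:rig}}\label{S:rig}

\subsection{Reduction of (ii) to (i)}

We need two facts from \cite[Section 3.3 and Proposition 4.2]{CGIT}. First, $\underline b\le b(\mu)$ for all $\mu$. Second,
$\overline b$ is the infimum of $\sup I\circ\gamma$, where $I(\lambda,u)=\Psi_{e^\lambda}(|u|)-e^\lambda m_1$, over a class of continuous maps
$\gamma=(\gamma_1,\gamma_2):[0,1]\times\R\to\R\times E$. Each such map satisfies $\gamma_2(0,\lambda)=0$ and
$\M(\gamma_2(1,\lambda))>m_1$, and $\gamma_2(t,\lambda)$ is a non-negative multiple of $\omega_{e^\lambda}$ for large $|\lambda|$.

Let $\underline b=\overline b=0$. Then $\I\geq0$ on $\cS$ by Proposition \ref{P:b}(iv). Take $\gamma$ with $I\circ\gamma\le\eps$, and let $\ell$ be
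large. On the rectangle $[0,1]\times[-\ell,\ell]$, the function $\M(\gamma_2)-m_1$ is negative for $t=0$ and positive for $t=1$. So its zero
set has a connected subset joining the sides $\lambda=\pm\ell$. The image of this subset under $|\gamma_2|$ is connected, lies in
$\cS\cap\{\I\le\eps\}$, and contains $\omega_{e^{\pm\ell}}$. Lemma \ref{L:D} gives (D).

\subsection{The non-oscillating case}

Assume (D), and suppose $h\not\equiv0$. Let $s_0=\inf\{s>0\mid h(s)\ne0\}$. Then $H$ vanishes on $[0,s_0]$, but not on all of $[0,\xi]$ for any
$\xi>s_0$. Let $u_\xi$ be the solutions given by (D). For all $\xi,\mu>0$,
\begin{equation}\label{signs}
 \int H(u_\xi)=\I_0(u_\xi)\geq0\geq-\I(\omega_\mu)=\int H(\omega_\mu).
\end{equation}
If $H$ is non-oscillating, choose $\xi>s_0$ such that $H$ has one sign on $[0,\xi]$, and $\mu$ such that $\omega_\mu(0)=\xi$. The two integrals
in \eqref{signs} are then nonzero and have the same sign, a contradiction.

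\subsection{The case $N=2$}

We keep the above notation and again aim to contradict \eqref{signs}. Now $p=3$.

\Step{1}{Choice of the heights.}
The functions $H(s)/s^4$ and $h(s)/s^3$ extend continuously to $[0,\infty)$ and vanish on $[0,s_0]$. Let $\xi_j>s_0$ maximize
$|H(s)|/s^4$ on $[0,s_0+1/j]$. By \eqref{scale}, $u_{\xi_j}$ yields an $\eps_j$-profile $(k_j,\nu_j,v_j)$ with $\eps_j\to0$. Put
$K_j(s)=\int_0^sk_j$ and $\eta_j(s)=K_j(s)/s^4$. By the choice of $\xi_j$,
\[
 |\eta_j|\le\sigma_j:=|\eta_j(\xi_0)|\quad\text{on }(0,\xi_0],\qquad\sigma_j>0 .
\]
We omit $j$ when convenient. From \eqref{Poh} and the first equality in \eqref{signs} we get
\begin{equation}\label{zero}
 \int_0^\infty\big(k(v)v-4K(v)\big)r\,dr=0,\qquad\text{where}\quad k(s)s-4K(s)=s^5\eta'(s).
\end{equation}
Fix a small $R>0$. We write $\cR$ for any quantity bounded by $(CR^2+o(1))\sigma$. Here $C$ is independent of $R$ and $j$, and $o(1)\to0$ as
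$j\to\infty$ with $R$ fixed. Put
\[
 W=-\frac{rv^5}{v'},\qquad W_0=-\frac{r\omega^5}{\omega'},\qquad q_0=\frac{\xi_0^3-\xi_0}2,
 \qquad\text{so that}\quad W_0(0)=\frac{\xi_0^5}{q_0}.
\]

\Step{2}{The integral \eqref{zero} over $[0,R]$ equals $W_0(0)\big(\eta(\xi_0)-\eta(v(R))\big)+\cR$.}
Let
\[
 Y(r)=\int_0^rk(v)\rho\,d\rho,\qquad q(r)=\int_0^1(v^3-\nu v)(rt)\,t\,dt .
\]
Then $-v'=rq+Y/r$, $|Y|\le\xi_0\eps r^2$, $|q'|\le Cr$ and $q(0)\to q_0$. Hence $-(K(v))'=qY'+YY'/r^2$. Integrating by parts,
\begin{equation}\label{key}
 K(\xi_0)-K(v(r))=q(r)Y(r)-\int_0^rq'Y\,d\rho+\frac{Y(r)^2}{2r^2}+\int_0^r\frac{Y^2}{\rho^3}\,d\rho .
\end{equation}
Let $Z=\max_{[0,R]}|Y|$. For $r\le R$ we have $Y^2/r^2\le\xi_0\eps Z$ and
\[
 \int_0^r\frac{Y^2}{\rho^3}\,d\rho\le\int_0^\infty\frac{\min\{\xi_0\eps\rho^2,Z\}^2}{\rho^3}\,d\rho=\xi_0\eps Z .
\]
So \eqref{key} gives
\[
 \big|q_0Y(r)-K(\xi_0)+K(v(r))\big|\le(CR^2+o(1))Z\quad\text{on }[0,R].
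\]
Since $|K|\le\xi_0^4\sigma$, we first obtain $Z\le C\sigma$, for small $R$ and large $j$. As $v(R)=\xi_0+O(R^2)$, it then follows that
$q_0Y(R)=\xi_0^4(\eta(\xi_0)-\eta(v(R)))+\cR$. Finally,
\[
 \int_0^R\big(k(v)v-4K(v)\big)r\,dr=v(R)Y(R)-\int_0^RYv'\,dr+\cR=\xi_0Y(R)+\cR .
\]

\Step{3}{The integral \eqref{zero} over $[R,\infty)$ equals $W_0(0)\eta(v(R))-\int_R^\infty\eta(v)|W_0'|\,dr+\cR$.}
This integral is
\[
 -\int_R^\infty(\eta(v))'\,W\,dr=\eta(v(R))W(R)+\int_R^\infty\eta(v)W'\,dr .
\]
By Lemma \ref{L:prof}, $W(R)\to W_0(R)=W_0(0)+O(R^2)$ and $W'\to W_0'$ pointwise. By \eqref{bds}, $|W'|\le C_R(1+r)v^4$ on $[R,\infty)$, so
$W'\to W_0'$ in $L^1(R,\infty)$. It remains to use that $W_0'<0$, which is Lemma \ref{L:W}.

\Step{4}{Conclusion.}
We have $\int_R^\infty|W_0'|\,dr=W_0(0)+O(R^2)$. So \eqref{zero} and Steps 2 and 3 give
\[
 \int_R^\infty\big(\eta(\xi_0)-\eta(v)\big)|W_0'|\,dr=\cR .
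\]
The function $z_j=1-\eta_j/\eta_j(\xi_0)$ takes values in $[0,2]$ on $(0,\xi_0]$, and we have shown that
\[
 \limsup_{j\to\infty}\int_R^\infty z_j(v_j)|W_0'|\,dr\le CR^2
\]
for every small $R$. Since $|W_0'|>0$, it follows that $z_j(v_j)\to0$ in $L^1_{\rm loc}(0,\infty)$. The substitution $s=v_j(r)$ gives $z_j\to0$ in
$L^1_{\rm loc}(0,\xi_0)$, and hence $z_j(\omega)\to0$ in $L^1_{\rm loc}(0,\infty)$. By the uniform exponential decay,
\[
 \frac1{\eta_j(\xi_0)}\int K_j(v_j)=\int v_j^4\big(1-z_j(v_j)\big)\to\int\omega^4,\qquad
 \frac1{\eta_j(\xi_0)}\int K_j(\omega)\to\int\omega^4 .
\]
So $\int K_j(v_j)$ and $\int K_j(\omega)$ are nonzero and have the same sign for large $j$. But \eqref{signs}, after scaling, says that
$\int K_j(v_j)\geq0\geq\int K_j(\omega)$. This contradiction completes the proof of Theorem \ref{T:rig}. \qed

\section{Non-existence result for $N\geq5$}\label{S:non}

As in \cite{So} and \cite[Section 9]{CGIT}, we start from \eqref{GN} and \eqref{Poh}. In our example the integrand in \eqref{Poh} changes sign,
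so there is no immediate contradiction. We show instead that, after normalization, the right-hand side of \eqref{Poh} is at least of order $\tau$, while the
left-hand side is at most of order $\tau^2$.

\begin{proof}[Proof of Theorem \ref{T:non}]
Here $g$ is odd, $0<\tau\le\frac1{40}$, and the positive constants $c,C$ depend only on $N$. For $d\geq0$ put $B_d(s)=s^4(d+s^2)^{-1-\tau}$. Then
$H=-\Lambda B_1$ and
\begin{equation}\label{B}
 sB_d'(s)=\Big(2-2\tau+\frac{2(1+\tau)d}{d+s^2}\Big)B_d(s).
\end{equation}
So $h(s)=O(s^3)$ at $0$ and $h(s)=O(s^{1-2\tau})$ at $\infty$. Since $p<3$, (g0) and (g1) hold.

Suppose that $(\mu,u)\in[0,\infty)\times H^1(\R^N)$ solves \eqref{main} with $m=m_1$. Write $u(x)=Av(A^{2/N}x)$, with $A>0$ chosen so that
$\norm{\nabla v}_2^2=Nm_1$. Put $d=A^{-2}$, $\beta=\Lambda d^{\tau+2/N}$ and $\nu=\mu d^{2/N}\geq0$. Then $\M(v)=m_1$ and
\begin{equation}\label{veq}
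 -\Delta v+\nu v+\beta B_d'(v)=|v|^{p-1}v .
\end{equation}
By \eqref{B}, identity \eqref{Poh} becomes
\begin{equation}\label{vPoh}
 0\le\I_0(v)=\frac N2\beta\int B_d(v)\Big(\tau-\frac{(1+\tau)d}{d+v^2}\Big).
\end{equation}

\Step{1}{Up to translation and sign, $\norm{v-\omega}_{H^1}\to0$ as $\tau\to0$, uniformly in $\Lambda$ and in the solution.}
Test \eqref{veq} with $v$, and use \eqref{GN} and $sB_d'\geq B_d$. This gives
\begin{equation}\label{Neh}
 \beta\int B_d(v)\le2m_1 .
\end{equation}
Then \eqref{vPoh} yields $\I_0(v)\le Nm_1\tau$, and ($\omega$1) applies.

\Step{2}{For small $\tau$, $\norm v_\infty+\norm v_{9/5}\le C$.}
By Kato's inequality, $-\Delta|v|\le|v|^p$. Since $p$ is subcritical and $\norm v_{H^1}\le C$, the local estimate for subsolutions gives
$\norm v_\infty\le C$.

The second bound uses $N\geq5$. Let $\mathcal G=c_N|x|^{2-N}$ be the Newton kernel. We have $|v|^p\in L^{2N/(N+4)}$ and $\frac{2N}{N+4}>1$.
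So $\mathcal G*|v|^p\in L^2$ by the Hardy--Littlewood--Sobolev inequality. The function $|v|-\mathcal G*|v|^p$ is subharmonic and lies in $L^2$, so it
is non-positive. Thus $|v|\le\varphi+T|v|$, where
\[
 \varphi=\mathcal G*\big(\mathbf 1_{\{|x|\le R\}}|v|^p\big),\qquad Tw=\mathcal G*\big(\mathbf 1_{\{|x|>R\}}|v|^{p-1}w\big).
\]
Let $q\in\{\frac95,2\}$, so that $q>\frac N{N-2}$. By the H\"older and Hardy--Littlewood--Sobolev inequalities, the positive operator $T$ has norm at most
$C\norm v_{L^2(|x|>R)}^{4/N}$ on $L^q$. By Step 1, this is at most $\frac12$ for some $R=R(N)$ and all small $\tau$. Also
$\varphi\le C(1+|x|)^{2-N}$, so $\norm\varphi_q\le C$. Since $T^n|v|\to0$ in $L^2$, iteration gives $|v|\le\sum_{n\geq0}T^n\varphi$. Hence $\norm v_{9/5}\le C$.

\Step{3}{We have $\beta\le C$. Consequently $d\to0$ as $\Lambda\to\infty$.}
If $v^2\le d$ everywhere, the right-hand side of \eqref{vPoh} is negative. So $d\le\norm v_\infty^2\le C$, and by Steps 1 and 2
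\begin{equation}\label{Blow}
 \int B_d(v)\geq c\int v^4\geq c .
\end{equation}
Now \eqref{Neh} gives $\Lambda d^{\tau+2/N}=\beta\le C$.

\Step{4}{Non-existence for $m=m_1$.}
Since $B_0'(s)=(2-2\tau)|s|^{-2\tau}s$ and $\tau\le\frac1{40}$, we have $|B_0'(s)-2s|\le C\tau|s|^{9/10}$ for $|s|\le C$. Moreover
$|B_d'(s)|\le4|s|^{1-2\tau}$ and $B_d(s)\le|s|^{2-2\tau}$. So, for fixed $\tau$ and $d\to0$,
\[
 \frac{|B_d'(s)-B_0'(s)|}{|s|^{9/10}}\to0,\qquad\frac{B_d(s)}{|s|^{9/5}}\cdot\frac d{d+s^2}\to0
\]
uniformly for $0<|s|\le C$. Put $e=\beta(B_d'(v)-2v)$. If $\Lambda$ is large in terms of $\tau$, then Steps 2 and 3, together with \eqref{vPoh} and
\eqref{Blow}, give
\begin{equation}\label{two}
 \norm e_2\le C\beta\tau,\qquad\I_0(v)\geq c\beta\tau .
\end{equation}
With $\bar\nu=\nu+2\beta$, equation \eqref{veq} reads $-\Delta v+\bar\nu v-|v|^{p-1}v=-e$. Testing with $v$ and using Step 1, we see that $\bar\nu\to1$ as
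$\tau\to0$. So $\bar v=\bar\nu^{-N/4}v(\bar\nu^{-1/2}\,\cdot)$ is close to $\omega$. It has mass $m_1$, and
$\norm{(\Psi^0)'(\bar v)}_{H^{-1}}\le C\norm e_2$. By Lemma \ref{L:quad},
\[
 \I_0(v)=\bar\nu\big(\Psi^0(\bar v)-m_1\big)\le C\beta^2\tau^2\le C\beta\tau^2 .
\]
For small $\tau$ this contradicts \eqref{two}.

\Step{5}{Existence for $m\ne m_1$ near $m_1$.}
Since $H<0$ on $(0,\infty)$, inequality \eqref{low} gives $b>0$. By Proposition \ref{P:b}(iii), there is $\mu'>1$ with $b(\mu')<b(1)$. Put
$b_m(\mu)=b(\mu)-(m-m_1)\mu$. For $m$ near $m_1$ we have $0<b_m(\mu')<b_m(1)$.

If $m<m_1$, then $b_m(\mu)\to\infty$ as $\mu\to\infty$, so $b_m$ has a local minimum in $(1,\infty)$. If $m>m_1$, then by Proposition \ref{P:b}(i) the
function $b_m$ is negative near $0$ and tends to $0$ at $0$. So it has a local minimum in $(0,1)$. In both cases Lemma \ref{L:supp} applies.
\end{proof}

\appendix

\section{Appendix: a monotonicity property of the planar soliton}

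\begin{Lemma}\label{L:W}
Let $N=2$. Then $W_0=-r\omega^5/\omega'$ satisfies $W_0'<0$ on $(0,\infty)$.
\end{Lemma}

\begin{proof}
The function $y=-\omega'/\omega$ is positive and bounded on $(0,\infty)$, and
\begin{equation}\label{Ric}
 y'=y^2-\frac yr+\omega^2-1 .
\end{equation}
Since $W_0=r\omega^4/y$, we find $W_0'/W_0=-V/y$, where $V=5y^2+\omega^2-1-2y/r$. Put
\[
 D=r^2\omega V=\frac{5(r\omega')^2}\omega+r^2(\omega^3-\omega)+2r\omega' .
\]
Using $(r\omega')'=-r(\omega^3-\omega)$, we obtain
\[
 D'=r^2|\omega'|\,Z,\qquad Z=7\omega^2+5y^2-9 .
\]
The function $D$ tends to $0$ at $0$ and at $\infty$. If it is not positive on $(0,\infty)$, it attains its minimum at some $r>0$, where $V\le0$, $Z=0$ and
$Z'\geq0$. Since $Z'=y(10y'-14\omega^2)$, we have $y'\geq\omega^2$ at that point. Then \eqref{Ric} gives $y/r\le y^2-1$, so
$V\geq3y^2+\omega^2+1>0$. This is a contradiction.
\end{proof}

\end{document}
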